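\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\bst}{bst}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ed}{e-dim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rw}{\mathbb{R}^\omega}

\begin{document}

\title[Non-uniqueness of Menger and N\"obeling spaces]
{Non-uniqueness of Menger and N\"obeling Spaces\\ in Extension Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove the conjectures of A.~Chigogidze that the characterization theorems for Menger compacta and N\"obeling spaces carry over to extension dimension. Let $L$ be a finite connected complex such that $H_1(L)$ is finite and $\pi_1(L)$ has a non-trivial finite quotient. We construct continuum many pairwise non-homeomorphic strongly universal $AE[L]$-compacta of extension dimension $[L]$, each with a trivial homeomorphism group. For $L=S^2\vee\mathbb{R}P^2$ they are two-dimensional.

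We then turn to complete spaces. Here uniqueness and homogeneity fail for every countable connected complex whose first homology group is finite and non-zero. They also fail for integral cohomological dimension $n\ge2$ and for mod $p$ cohomological dimension $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

The classical universal spaces can be recognized from a short list of extension and general position properties. The same list makes sense when covering dimension is replaced by extension dimension, for instance by cohomological dimension. We show that it then ceases to determine the space.

All spaces are separable and metrizable, apart from auxiliary spaces of CW homotopy type.

\begin{definition}
Let $L$ be a countable CW complex. We write $\ed Y\le[L]$ if every map from a closed subset of $Y$ into $L$ extends over $Y$. Such a space $Y$, together with a closed subset $A$, is a \emph{test pair}. A space $X$ belongs to $AE[L]$ if for every test pair $(Y,A)$ every map $A\to X$ extends over $Y$.
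\end{definition}

For $L=S^n$ the inequality $\ed Y\le[L]$ says that $\dim Y\le n$. For $L=K(G,n)$ it says that the cohomological dimension $\dim_GY$ is at most $n$.

\begin{definition}
Let $X\in AE[L]$ and $\ed X\le[L]$. We call $X$ an \emph{$L$-Menger compactum} if it is compact and every map into $X$ from a compactum $Y$ with $\ed Y\le[L]$ can be approximated by embeddings. We call $X$ an \emph{$L$-N\"obeling space} if it is Polish and every map into $X$ from a Polish space $Y$ with $\ed Y\le[L]$ can be approximated by closed embeddings. Closeness is measured by open covers of $X$. In both cases the approximation property is called \emph{strong universality}.
\end{definition}

If $L$ is a point, the only such spaces are the Hilbert cube and the Hilbert space, by theorems of H.~Toru\'nczyk~\cite{tor80,tor81}. For $L=S^n$ uniqueness was proved by M.~Bestvina~\cite{bestvina} in the compact case, and by S.~Ageev~\cite{ageev}, M.~Levin~\cite{levin06} and A.~Nag\'orko~\cite{nagorko13} in the complete case, after the case $n=1$ had been settled in~\cite{klt}. A.~Chigogidze constructed $L$-Menger compacta for finite $L$ and $L$-N\"obeling spaces for countable $L$; see~\cite{chi97,chi02,ck,cv}. He conjectured in~\cite{chi02} that the characterization theorems remain true in this setting, that is, that the spaces just defined are topologically unique. Nag\'orko~\cite{nagorko07} recalled these conjectures and proved a nerve theorem for $[L]$-homotopy as a step towards them.

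We prove that both uniqueness statements are false. Let $L$ be finite and connected, with $H_1(L)$ finite, and let $\pi_1(L)$ have a non-trivial finite quotient. Theorem~\ref{thm:menger} gives continuum many pairwise non-homeomorphic $L$-Menger compacta, none of which has an autohomeomorphism other than the identity. Theorem~\ref{thm:nobeling} treats countable connected complexes with $H_1(L)$ finite and non-zero, as well as the simply connected complexes $K(\ZZ,n)$ and $K(\ZZ/p,n)$, $n\ge2$. For each of them, every Polish space of extension dimension at most $[L]$ occurs as a topologically distinguished closed subset of some $L$-N\"obeling space. Since all $AE[L]$-spaces are $[L]$-homotopy equivalent, no nerve theorem for $[L]$-homotopy can tell these examples apart. For finite connected complexes with $H_1(L)\ne0$ the outcome is a complete answer: uniqueness holds only for the extension type of the circle (Corollary~\ref{cor:dichotomy}).

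The invariants come from covering spaces and, more generally, from homotopy fibers. A space of extension dimension at most $[L]$ is built by repeatedly replacing points with copies of $L$. One is free to enlarge such a copy to any $AE[L]$-polyhedron that retracts onto it. A suitable enlargement leaves a trace in every covering that is non-trivial on the copy, and later steps of the construction do not erase this trace.

The methods by which we bound the dimension of an inverse limit are not new. They go back to the Edwards--Walsh modification as developed by A.~Dranishnikov~\cite{dranishnikov}, and to the work of W.~Olszewski~\cite{olszewski} and Chigogidze~\cite{chi97}. We include the arguments because we need to know the fibers exactly.

\section{Modifications of polyhedra}

Polyhedra are countable and locally finite, and from now on $L$ is a connected polyhedron. Every countable CW complex has the homotopy type of a polyhedron. We use the homotopy extension theorem without comment: whether a map into an ANR or a CW complex extends depends only on its homotopy class. In particular, for such spaces membership in $AE[L]$ is a homotopy invariant.

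We begin with the enlargements of $L$ that will serve as fibers.

\begin{lemma}\label{lem:cone}
Let $L$ be a subpolyhedron of a polyhedron $R$. If $R/L$ is contractible, or is homotopy equivalent to the suspension $\Sigma L$, then $R\in AE[L]$.
\end{lemma}

\begin{proof}
The suspension belongs to $AE[L]$, being a union of two contractible subcomplexes that meet in $L$. So in both cases $R\cup CL\in AE[L]$, where $CL$ is the cone. Given a test pair $(Y,A)$, extend a map $A\to R$ to $f\colon Y\to R\cup CL$. On $f^{-1}(CL)$ replace $f$ by a map into $L$ that extends $f|f^{-1}(L)$.
\end{proof}

For a finite group $\Gamma$, a \emph{$\Gamma$-covering} is a principal $\Gamma$-bundle, not necessarily connected. By the homology or cohomology of a covering we mean that of its total space.

\begin{lemma}\label{lem:piece}
Let $\Gamma$ be a finite group such that $\Hom(\pi_1(L),\Gamma)$ is finite, and let $q$ be a prime that does not divide $|\Gamma|$. By attaching a $1$-cell and a $2$-cell to $L$ one can obtain a polyhedron $R_q\in AE[L]$ with the following properties.
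\begin{enumerate}
\item The quotient $R_q/L$ is contractible, and there is a retraction $r\colon R_q\to L$.
\item Let $T$ be a connected polyhedron that contains $L$ as a subpolyhedron, and let $\xi$ be a $\Gamma$-covering of $T\cup_LR_q$. Then $\xi$ is induced from $\xi|T$ by the retraction, and
\[
H_1(\xi)\cong H_1(\xi|T)\oplus H_1(\xi,\xi|T).
\]
The last summand is a finite $q$-group. It is non-zero if and only if $\xi|L$ is non-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\pi_1(L)$ by the intersection of the kernels of all its homomorphisms into $\Gamma$. The quotient embeds in a finite power of $\Gamma$, so its order $m$ is finite and prime to $q$. Let $g_1,\dots,g_m\in\pi_1(L)$ represent its elements. Choose $k\ge1$ such that $q^k=1+bm$, with $b$ an integer divisible by $|\Gamma|$. Attach to $L$ a loop $t$, and then a $2$-cell along a piecewise linear loop that represents
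\[
w=t^{q^k}\prod_{j=1}^m g_jt^{-b}g_j^{-1}.
\]
The exponent sum of $t$ in $w$ is $1$. Hence $R_q/L$ is contractible, and $R_q\in AE[L]$ by Lemma~\ref{lem:cone}. The substitution $t=1$ kills $w$, which gives the retraction.

Let $s\colon\pi_1(T\cup_LR_q)\to\Gamma$ be the monodromy of $\xi$. Since $s(t)^b=1$, we have $1=s(w)=s(t)$. So $\xi$ is induced from $\xi|T$, and the retraction lifts to the total space. This gives the splitting. The relative cellular chain complex is $\ZZ[\Gamma]\to\ZZ[\Gamma]$, in degrees $2$ and $1$. Its differential is multiplication by the image of the Fox derivative $\partial w/\partial t$, that is, by
\[
q^k-b\sum_j s(g_j)=e+q^k(1-e).
\]
Here $e\in\mathbb{Q}[\Gamma]$ is the average of the elements of $s(\pi_1(L))$. As $e$ is an idempotent, the determinant is a power of $q$, and it equals $1$ exactly when $e=1$.
\end{proof}

Next we recall how extension dimension is lowered. Let $K$ be a subpolyhedron of a compact polyhedron $T$, and let $g\colon K\to L$. After a homotopy, $g$ extends to a piecewise linear map on a compact polyhedral neighborhood $N$ of $K$. Put $M=\Cl(T\setminus N)$ and
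\begin{equation}\label{eq:step}
T(g)=\{(t,g(t)):t\in N\}\cup(M\times L)\subset T\times L.
\end{equation}
The fibers of $T(g)\to T$ are points and copies of $L$. The projection $T(g)\to L$ extends the pullback of $g|K$.

Consider an inverse sequence of compact polyhedra $T_i$ with piecewise linear bonding maps. A \emph{problem} is a homotopy class of maps into $L$ from a subcomplex of an iterated barycentric subdivision of some $T_i$. It is \emph{solved} if for some $j\ge i$ its pullback extends over $T_j$. Every map into $L$ from a closed subset of the limit factors, up to homotopy, through a problem. So if all problems are solved, then $\ed\varprojlim T_i\le[L]$. Each $T_i$ carries only countably many problems. We can therefore treat all of them, one at a time, while the sequence is being constructed.

\begin{definition}
A connected CW complex $P$ is \emph{$L$-null} if all its homotopy groups are finite and the space of based maps $L\to P$ is weakly contractible.
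\end{definition}

The next lemma is needed only in Section~\ref{sec:nobeling}. The argument is due to J.~Dydak and J.~Walsh~\cite{dw} and to Levin~\cite{levin01}.

\begin{lemma}\label{lem:essential}
Let $f\colon S\to P$ be an essential map from a compact polyhedron into an $L$-null complex. There are a test pair $(Y,A)$ and a map $a\colon A\to S$ such that $fa$ does not extend over $Y$.
\end{lemma}

\begin{proof}
Let $T_0$ be the cone over $S$. We construct a sequence $T_i$ in which all problems are solved, so that the pullback $f_i$ of $f$ to the preimage $S_i\subset T_i$ of $S$ never extends over $T_i$. Then $(Y,A)=\varprojlim(T_i,S_i)$ is as required, by continuity of the functor $[\,\cdot\,,P]$ on compacta.

Suppose that $T_i$ is given and that $g$ is the next problem. Let $T'=T_i(g)$, and let $S'\subset T'$ be the preimage of $S_i$. For every polyhedron $M$ the projection $M\times L\to M$ induces a weak equivalence of spaces of maps into $P$. By~\eqref{eq:step} and the gluing lemma, so do the projections $T'\to T_i$ and $S'\to S_i$. Hence the pullback $f'\colon S'\to P$ does not extend over $T'$.

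Exhaust $L$ by finite subcomplexes $L_k\supset g(N)$, and put $T'_k=T'\cap(T_i\times L_k)$. The extensions of $f'|S'\cap T'_k$ over $T'_k$ fall into finitely many homotopy classes relative to $S'\cap T'_k$, because the homotopy groups of $P$ are finite. If these finite sets were all non-empty, their inverse limit would be non-empty, and we could assemble an extension of $f'$ over $T'$. So one of them is empty, and we take the corresponding $T'_k$ for $T_{i+1}$.
\end{proof}

\section{Menger compacta}

The classical Menger compacta are homogeneous~\cite{bestvina}. At the other extreme, a space is \emph{rigid} if the identity is its only autohomeomorphism.

\begin{theorem}\label{thm:menger}
Let $L$ be a finite connected complex such that $H_1(L)$ is finite and $\pi_1(L)$ has a non-trivial finite quotient. Then there are continuum many pairwise non-homeomorphic rigid $L$-Menger compacta.
\end{theorem}

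The theorem applies to $\mathbb{R}P^2$ and to $S^n\vee\mathbb{R}P^2$ for $n\ge2$. For $S^2\vee\mathbb{R}P^2$ the examples have covering dimension two. This is the least possible, since a one-dimensional $L$-Menger compactum is the Menger curve.

In every inverse sequence below, $\beta_i\colon T_{i+1}\to T_i$ are the bonding maps, $X$ is the limit, and $p_i\colon X\to T_i$ are the projections. We first record a known lifting property; compare~\cite{chi02,ck}.

\begin{lemma}\label{lem:lifting}
Let $T_i$ be compact polyhedra, and let $\beta_i$ be piecewise linear surjections with all fibers in $AE[L]$. Let $(Y,A)$ be a test pair, and let $a\colon A\to X$ and $b\colon Y\to T_i$ satisfy $p_ia=b|A$. Then $a$ has extensions $\bar a\colon Y\to X$ with $p_i\bar a$ arbitrarily close to $b$.
\end{lemma}

\begin{proof}
We first prove the same assertion with $\beta=\beta_i$ in place of $p_i$. Choose triangulations of small mesh in which $\beta$ is simplicial. Write $\st v$ and $\bst v$ for the open star and the closed barycentric star of a vertex $v$ of $T_i$.

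If $v_0,\dots,v_k$ span a simplex, then $\bigcap_j\beta^{-1}(\st v_j)$ deformation retracts to the fiber over its barycenter. Indeed, discard the barycentric coordinates at vertices that lie over no $v_j$, rescale those over each $v_j$ to have sum $1/(k+1)$, and move along segments. Hence this intersection belongs to $AE[L]$. The given partial lift sends $A\cap b^{-1}(\bst v)$ into $\beta^{-1}(\st v)$ for every $v$. By the Carrier Theorem~\cite{nagorko07}, applied to the finite closed cover $\{b^{-1}(\bst v)\}$, it extends to a map of $Y$ that sends $b^{-1}(\bst v)$ into $\beta^{-1}(\st v)$ for every $v$. This is an approximate lift of $b$.

Now put $b_i=b$, and choose successive approximate lifts $b_{j+1}\colon Y\to T_{j+1}$ of $b_j$ that extend $p_{j+1}a$. If the errors decrease fast enough, the projections of the maps $b_j$ to each fixed $T_k$ converge uniformly. The limits define $\bar a$.
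\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Fix a non-trivial finite quotient $\Gamma$ of $\pi_1(L)$. Call a prime \emph{admissible} if it divides neither $|\Gamma|$ nor the order of the torsion subgroup of $H_1(\xi)$ for any $\Gamma$-covering $\xi$ of $L$. All but finitely many primes are admissible. The trivial covering shows that an admissible prime does not divide $|H_1(L)|$. Fix an admissible prime $q_0$, and let $\Lambda$ be any infinite set of admissible primes other than $q_0$.

\smallskip
\emph{Construction.} We build an inverse sequence with limit $X=X_\Lambda$, together with points $x_q\in X$ for $q\in\Lambda$. The space $T_0$ is a point. Each $T_{i+1}$ is obtained from $T_i$ in one of three ways.
\begin{itemize}
\item A \emph{product step} puts $T_{i+1}=T_i\times[0,1]^i$.
\item A \emph{resolving step} starts with $T_i(g)$, where $g$ is the pullback of a problem. In each component of the set $M$ from~\eqref{eq:step} we choose a point $t$, and we attach a copy of $R_{q_0}$ along $\{t\}\times L$. The map $\beta_i$ sends this copy to $t$. The problem is solved, since $T_{i+1}$ retracts onto $T_i(g)$.
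\item A \emph{marking step of type $q$}, where $q\in\Lambda$, attaches a copy of $R_q$ to $T_i$ at the single point $p_i(x_q)$. The map $\beta_i$ collapses this copy.
\end{itemize}
A point $x_q$ is introduced by choosing its coordinate in some $T_i$; its later coordinates are arbitrary lifts. We arrange that all problems are solved, that there are infinitely many product steps and infinitely many marking steps of each type, and that the points $x_q$ are dense in $X$. For density, we introduce a new point $x_q$ over each member of a countable base of each $T_i$. These are countably many requirements, and each can be met at any sufficiently late step.

The fibers of the bonding maps are points, cubes, copies of $L$ and copies of the polyhedra $R_q$. So Lemma~\ref{lem:lifting} applies, and for $i=0$ it shows that $X\in AE[L]$. Also $\ed X\le[L]$.

Let $Y$ be a compactum with $\ed Y\le[L]$, let $f\colon Y\to X$, and let $\delta>0$. For all large $i$ there is a map $u\colon Y\to[0,1]^i$ with fibers of diameter less than $\delta$. If step $i$ is a product step, lift $(p_if,u)\colon Y\to T_{i+1}$ approximately to $X$. A sufficiently good lift still has fibers of diameter less than $\delta$, and it is close to $f$ if $i$ is large. By the Baire theorem, embeddings are dense among the maps $Y\to X$. Thus $X$ is an $L$-Menger compactum.

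\smallskip
\emph{The invariant.} For a $\Gamma$-covering $\xi$ of a compactum, let $\spec\xi$ be the set of admissible primes $q$ such that
\[
\check H^1(\xi;\ZZ)\to\check H^1(\xi;\ZZ/q)
\]
is not onto. Over a compact polyhedron these are the admissible primes that divide the order of the torsion subgroup of $H_1(\xi)$.

Each fiber of $\beta_i$ is connected, and its first homology group is $0$ or $H_1(L)$. So its first cohomology vanishes with coefficients in $\ZZ$, and in $\ZZ/q$ for admissible $q$. By the Vietoris--Begle theorem, applied to total spaces, and by continuity of \v Cech cohomology,
\begin{equation}\label{eq:spec}
\spec\xi=\spec\beta_i^*\xi=\spec p_i^*\xi
\end{equation}
for every $\Gamma$-covering $\xi$ of $T_i$. In particular the trivial covering of $T_i$, being induced from $T_0$, has empty spectrum.

Let $q\ne q_0$ be admissible. Call $x\in X$ \emph{$q$-singular} if for every neighborhood $U$ of $x$ there is a $\Gamma$-covering $\xi$ of $X$ such that $\spec\xi\subset\{q\}$ and $\xi|U$ is non-trivial. We claim that $x_q$ is the only $q$-singular point if $q\in\Lambda$, and that there is no $q$-singular point if $q\notin\Lambda$.

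The claim proves the theorem. It shows that $\Lambda$ is determined by the topology of $X_\Lambda$, and that every autohomeomorphism fixes each point of the dense set $\{x_q\}$.

\smallskip
\emph{The point $x_q$ is $q$-singular.} Let step $i$ be a marking step of type $q$. Take a $\Gamma$-covering $\xi$ of $T_{i+1}=T_i\vee R_q$ that is trivial over $T_i$ and connected over $R_q$. By the Mayer--Vietoris sequence, the spectrum of a covering of a wedge is the union of the spectra of its two restrictions. So $\spec\xi=\{q\}$, by Lemma~\ref{lem:piece} and the definition of an admissible prime. Since the bonding maps have connected fibers, $p_{i+1}^*\xi$ is connected, and hence non-trivial, over $p_{i+1}^{-1}(R_q)=p_i^{-1}(p_i(x_q))$. These sets shrink to $x_q$.

\smallskip
\emph{No other point is $q$-singular.} Let $\xi$ be a $\Gamma$-covering of $T_{j+1}$ with $\spec\xi\subset\{q\}$. We show that there is a $\Gamma$-covering $\xi'$ of $T_j$ with $\spec\xi'\subset\{q\}$ such that $\xi\cong\beta_j^*\xi'$, except that for a marking step of type $q$ the isomorphism is asserted only off the fiber over $p_j(x_q)$.

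For a marking step of type $q$ take $\xi'=\xi|T_j$. For every other step, $\xi$ is trivial on all fibers of $\beta_j$. This is clear for a product step. For a marking step of type $q'\ne q$ it follows from Lemma~\ref{lem:piece}, since $q'\notin\spec\xi$. For a resolving step we have $q_0\notin\spec\xi$, so by the same lemma $\xi$ is trivial on each attached copy of $R_{q_0}$. It is then trivial on every $\{t\}\times L$ with $t\in M$, since the isomorphism type of this restriction is constant along each component of $M$.

A covering that is trivial on all fibers of $\beta_j$ is induced from $T_j$. Indeed, by the proof of Lemma~\ref{lem:lifting} it is trivial over the sets $\beta_j^{-1}(\st v)$, whose non-empty intersections are connected, so the transition functions are constant. This gives $\xi'$, and $\spec\xi'=\spec\xi$ by~\eqref{eq:spec}.

Now let $x\in X$, with $x\ne x_q$ if $q\in\Lambda$. Choose $i$ and a contractible neighborhood $U$ of $p_i(x)$ that misses $p_i(x_q)$ if $q\in\Lambda$. Every $\Gamma$-covering of $X$ is induced from some $T_j$ with $j\ge i$. If its spectrum lies in $\{q\}$, then downward induction on $j$ shows that over $p_i^{-1}(U)$ it is induced from $U$, and so is trivial there. Thus $x$ is not $q$-singular.
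\end{proof}

\section{N\"obeling spaces}\label{sec:nobeling}

Two things change in the complete case. A covering of a non-compact inverse limit need not come from a finite stage, and we use completeness to find a place where it does. Moreover, to reach simply connected complexes we replace coverings by homotopy fibers of maps into $K(G,n)$.

\begin{theorem}\label{thm:nobeling}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $L$ is a countable connected complex and $H_1(L)$ is finite and non-zero;
\item[(ii)] $L=K(G,n)$, where $n\ge2$ and $G$ is $\ZZ$ or $\ZZ/p$ with $p$ prime.
\end{enumerate}
Then every Polish space $C$ with $\ed C\le[L]$ can be embedded as a closed subset of an $L$-N\"obeling space $X_C$, in such a way that every homeomorphism $X_C\to X_{C'}$ carries $C$ onto $C'$. In particular there are continuum many pairwise non-homeomorphic $L$-N\"obeling spaces, and some $L$-N\"obeling spaces are not homogeneous.
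\end{theorem}

For the last sentence, let $C$ run over one-dimensional compacta, or let $C$ be a point. Case (i) includes $K(\ZZ/p,1)$. So among the classes $\dim_\ZZ\le n$ and $\dim_{\ZZ/p}\le n$ with $n\ge1$, the N\"obeling space is unique only for $\dim_\ZZ\le1$, where it is the N\"obeling curve~\cite{klt}.

We fix the following data. In case (i) put $n=1$ and $G=H_1(L)$. Let $R=R_q$ be given by Lemma~\ref{lem:piece}, for $\Gamma=G$ and a prime $q$ that does not divide $|G|$. In case (ii) choose a base point $l_0\in L$, put
\[
R=(L\times S^1)\cup(\{l_0\}\times D^2),
\]
and identify $L$ with $L\times\{1\}$. Then $R/L\simeq\Sigma L$, and the projection $r\colon R\to L$ is a retraction. In both cases $L$ is $(n-1)$-connected, $R\in AE[L]$, and
\begin{equation}\label{eq:RL}
H_j(R,L)=0\quad\text{for }j\le n.
\end{equation}
Polyhedral pairs of dimension at most $n$ are test pairs.

Let $Z$ be a polyhedron of type $K(G,n)$ with base point $z_0$. In case (ii) we take $(Z,z_0)=(L,l_0)$. Then $Z\in AE[L]$. In case (i) this is the theorem that $\ed Y\le[L]$ implies $\dim_{H_1(L)}Y\le1$, due to Dranishnikov for compacta and to Dydak~\cite{dydak} for metrizable spaces.

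For a map $s\colon E\to Z$ let
\[
F(s)=\{(x,\gamma)\in E\times Z^{[0,1]}:\gamma(0)=s(x),\ \gamma(1)=z_0\}
\]
be its homotopy fiber, regarded as a fibration over $E$. The next lemma describes the trace that $R$ leaves in homotopy fibers.

\begin{lemma}\label{lem:trace}
Let $\sigma\colon L\to Z$ be an essential based map. There are a CW complex $P$, a map $c\colon F(\sigma r)\to P$ that is constant over a neighborhood of $L$ in $R$, a test pair $(Y,A)$ and a map $a\colon A\to F(\sigma r)$ such that $ca$ does not extend over $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:essential} it suffices to find an $L$-null $P$ and a map $c$, constant over a neighborhood of $L$, whose composition with some map from a compact polyhedron is essential.

In case (i), $F(\sigma r)$ is homotopy equivalent over $R$ to a $G$-covering $\xi$ that is non-trivial over $L$. By Lemma~\ref{lem:piece} some class in $H^1(\xi,\xi|L;\ZZ/q)$ is non-zero on a loop. Represent it by a map into $P=K(\ZZ/q,1)$ that is constant over a regular neighborhood of $L$. This $P$ is $L$-null, since $\Hom(\pi_1(L),\ZZ/q)=0$.

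In case (ii), $\sigma$ acts on $G$ as multiplication by an integer $d$ that is non-zero in $G$. Let $D\subset D^2$ be a smaller concentric disk. The part of $F(\sigma r)$ over $\{l_0\}\times D$ is $\Omega Z\times D$. Sending everything else to the base point, we get a map
\[
\kappa_\sigma\colon F(\sigma r)\to\Omega Z\wedge(D/\partial D)=\Sigma^2\Omega Z,
\]
constant over a neighborhood of $L$. The map $\kappa_{\mathrm{id}}$ is a homotopy equivalence, because the subspace that it collapses is contractible. Indeed, the part of $F(r)$ over $R\setminus(\{l_0\}\times\Int D)$ is homotopy equivalent to the product of $S^1$ and the contractible space of based paths in $L$, and the disk $\{*\}\times D$ fills this circle.

The map $F(r)\to F(\sigma r)$, $(y,\gamma)\mapsto(y,\sigma\gamma)$, followed by $\kappa_\sigma$ equals $\Sigma^2\Omega\sigma\circ\kappa_{\mathrm{id}}$. So we need only a map from $\Sigma^2\Omega Z$ into an $L$-null complex whose composition with $\Sigma^2\Omega\sigma$ is essential on a compact polyhedron.

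Suppose first that $L=K(\ZZ,2)$. Then $\Sigma^2\Omega\sigma$ is a map of degree $d$ of $S^3$. Take a prime $\ell$ that does not divide $d$, and the inclusion of $S^3$ into the Moore space $P=S^3\cup_\ell e^4$. The composition is non-zero on $H_3$. By Miller's theorem~\cite{miller}, the space of based maps from the classifying space of a locally finite group into a finite complex is weakly contractible. Apply this to $K(\ZZ/\ell^\infty,1)$ and $P$. There is a mod $\ell$ homology equivalence $K(\ZZ/\ell^\infty,1)\to K(\ZZ,2)$, and $P$ is simply connected with finite $\ell$-groups as homotopy groups. So $P$ is $L$-null.

In the remaining cases we use the Morava $K$-theory $h$ of height $m\ge1$ at a prime $\ell$. By Ravenel and Wilson~\cite{rw} (see the appendix to~\cite{jw} for $\ell=2$), $\tilde h_*K(\ZZ/\ell,j)=0$ if and only if $j>m$, and $\tilde h_*K(\ZZ,j)=0$ if and only if $j>m+1$. If $G=\ZZ/p$, take $\ell=p$ and $m=n-1$. If $G=\ZZ$ and $n\ge3$, take $\ell$ prime to $d$ and $m=n-2$. Then $\tilde h_*L=0$, $\tilde h_*\Omega Z\ne0$, and $\Omega\sigma$ induces an automorphism of $h_*\Omega Z$.

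Choose a non-zero class in $\tilde h_*\Sigma^2\Omega Z$. It comes from a compact polyhedron. Since $h^*$ is dual to $h_*$, its image under $\Sigma^2\Omega\sigma$ pairs non-trivially with some reduced cohomology class. The latter is a map from $\Sigma^2\Omega Z$ into the base component $P$ of a space of the $\Omega$-spectrum of $h$. The homotopy groups of $P$ are finite and $\tilde h^*L=0$, so $P$ is $L$-null.
\end{proof}

\begin{definition}
A map $f\colon E\to B$ is \emph{$L$-soft} if for every test pair $(Y,A)$ and every map $b\colon Y\to B$, each lift of $b|A$ to $E$ extends to a lift of $b$.
\end{definition}

Such maps are surjective. They are preserved by composition, by pullback and by passing to limits of inverse sequences. If $f$ is $L$-soft and $B\in AE[L]$, then $E\in AE[L]$.

We now construct $X=X_C$ as the limit of a sequence that starts with $T_0=\Rw$.

For even $i$ we perform a \emph{resolving step}. It depends on a closed set $A_i\subset T_i$ and a map $g_i\colon A_i\to L$, which will be specified below. Let $V_1,V_2,\dots$ be a base of non-empty open sets of $T_i\setminus A_i$. Put
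\[
O_k=V_k\times\{u\in\Rw:k<u_0<k+1\},\qquad O=\bigcup_kO_k.
\]
The sets $O_k$ are open and pairwise disjoint. Let $T_{i+1}$ consist of the points $(t,u,y)\in T_i\times\Rw\times R$ such that
\[
y=g_i(t)\ \text{ if }t\in A_i,\qquad y\in L\ \text{ if }(t,u)\notin O.
\]
We write $y_i\colon X\to R$ for the coordinate $y$ introduced at this step.

For odd $i$ we perform a \emph{marking step}. Fix once and for all a contractible open neighborhood $Z_0$ of $z_0$. The step depends on an open set $W_i\subset T_i$ that is an absolute retract or is empty, and it puts
\[
T_{i+1}=(T_i\times Z_0)\cup(W_i\times Z)\subset T_i\times Z.
\]

\begin{lemma}\label{lem:soft}
Each $T_i$ is a Polish $AE[L]$-space with a base of open absolute retracts. The bonding maps are $L$-soft. So are the projections $T_{i+1}\to T_i\times\Rw$ for even $i$, and the projections $T_{i+1}\to Z$ for odd $i$ with $W_i\ne\emptyset$.
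\end{lemma}

\begin{proof}
We use induction on $i$. Each $T_{i+1}$ is a $G_\delta$-subset of the product in which it is defined, so it is Polish.

Let $i$ be even. Suppose that $(t,u)$ is given on $Y$ and $y$ is given on $A$, where $(Y,A)$ is a test pair. Extend $y$ by $g_it$ over $t^{-1}(A_i)$. Then extend it with values in $L$ over the closed set where $(t,u)\notin O$, and finally with values in $R$ over $Y$. This proves softness.

Consider a point $(t,u,y)\in T_{i+1}$. If $y\notin L$, then $T_{i+1}$ is a product near this point. If $y\in L$, take a small open star $N$ of $y$ in $R$, so that $N$ and $N\cap L$ are absolute retracts. Take small open absolute retracts $U\ni t$ and $U'\ni u$ with $g_i(U\cap A_i)\subset N$. The extension procedure just described, now applied to an arbitrary pair $(Y,A)$, shows that $T_{i+1}\cap(U\times U'\times N)$ is an absolute retract.

Let $i$ be odd. Then $T_{i+1}$ is open in $T_i\times Z$, which gives the base. If $t$ is given on $Y$, extend the coordinate $z$ with values in $Z_0$ over $t^{-1}(T_i\setminus W_i)$, and then with values in $Z$. If $z$ is given on $Y$, extend $t$ with values in $W_i$ over $z^{-1}(Z\setminus Z_0)$, and then with values in $T_i$.
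\end{proof}

Thus $X$ is a Polish $AE[L]$-space and the projections $p_i$ are $L$-soft. It remains to choose $W_i$, $A_i$ and $g_i$. Embed each of the successive factors $\Rw$, $\Rw\times R$, $Z$, \dots\ in a Hilbert cube. Then $X$ lies in the product $Q$ of these cubes. Fix a metric $d$ on $Q$.

Choose a closed embedding $e_0\colon C\to T_0$, and at each step choose a lift $e_{i+1}\colon C\to T_{i+1}$ of $e_i$. These maps define a closed embedding of $C$ into $X$, which we regard as an inclusion. If $C$ is empty, put $W_i=\emptyset$. Otherwise fix a sequence $c_1,c_3,c_5,\dots$ in $C$ all of whose tails are dense. Let $W_i$ be a neighborhood of $e_i(c_i)$, so small that the diameters of the sets $p_i^{-1}(W_i)$ tend to zero.

A \emph{box} is a subset of $Q$ obtained by restricting finitely many coordinates to closed intervals with rational endpoints. For each box $b$ fix a continuous function $\varphi_b\ge0$ on $Q$ that depends on finitely many coordinates and is positive exactly on the interior of $b$. An \emph{elementary map} is either one of the maps $ry_i\colon X\to L$, or a map from a box into $L$ of the form
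\begin{equation}\label{eq:elementary}
\sum_k\varphi_{b_k}v_k\Big/\sum_k\varphi_{b_k},
\end{equation}
where the sums are finite and $v_k$ are vertices of $L$. An \emph{elementary problem} is a map $X\cap(b_1\cup\dots\cup b_m)\to L$ that agrees with an elementary map on each $X\cap b_j$.

There are countably many possible descriptions of elementary problems, and each involves only finitely many factors. List them in advance by even indices, each infinitely often. If the $i$th description involves only the factors of $T_i$ and defines a map from a closed subset of $T_i$ into $L$, let $g_i\colon A_i\to L$ be this map. Otherwise let $A_i=\emptyset$. Since the maps $p_i$ are surjective, every elementary problem is used at some step $i$. It then extends over $X$ to the elementary map $ry_i$.

\begin{lemma}\label{lem:nobeling}
The space $X$ is an $L$-N\"obeling space.
\end{lemma}

\begin{proof}
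We first show that $\ed X\le[L]$. Let $f\colon A\to L$ be defined on a non-empty closed subset of $X$. Enlarge the sets $f^{-1}(\st v)$ to open subsets $U_v$ of $Q$ with the same traces on $A$ and the same nerve. Put $V=\bigcup U_v$. Choose a family of boxes $b_k\subset U_{v_k}$, locally finite in $V$, whose interiors cover $V$. Formula~\eqref{eq:elementary} now defines a map $g\colon V\to L$. It is elementary on every box contained in $V$, and $g|A\simeq f$. If $V=Q$, we are done.

Otherwise, the sets $V\cap\Cl_QA$ and $\{x\in V:d(x,Q\setminus V)\le d(x,A)\}$ are disjoint and closed in $V$. Enlarge them to disjoint sets $K_1,K_2\subset V$, each the union of a family of boxes that is locally finite in $V$. Let $g'$ equal $g$ on $K_1$ and a fixed vertex $v_*$ on $K_2$. Write $V$ as a locally finite union of sets $D_0,D_1,\dots$, each a finite union of boxes, with $D_k\cap D_l=\emptyset$ for $|k-l|>1$.

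For even $k$ the restriction of $g'$ to $X\cap D_k\cap(K_1\cup K_2)$ is an elementary problem. Extend it over $X\cap D_k$ by an elementary map. For odd $k$ the part of the resulting map that lies in $X\cap D_k$ is again an elementary problem, so it extends over $X\cap D_k$. We obtain a map $X\cap V\to L$. Extend it by $v_*$ over $X\setminus V$. The result is continuous, because each point of $X\setminus V$ has positive distance from $A$, and so has a neighborhood contained in $K_2\cup(Q\setminus V)$. Thus $g|A$ extends over $X$, and so does $f$.

We turn to strong universality. Let $Y$ be Polish with $\ed Y\le[L]$, let $f\colon Y\to X$, and let $\mathcal U$ be an open cover of $X$. Fix a closed embedding $\iota\colon Y\to\Rw$. Let $U_i$ be the union of the open sets $U\subset T_i$ such that $p_i^{-1}(U)$ lies in a member of $\mathcal U$. The sets $p_i^{-1}(U_i)$ increase and cover $X$. Choose closed sets $E_i\subset U_i$ of $T_i$ such that the sets $p_i^{-1}(\Int E_i)$ also increase and cover $X$. Put $f_i=p_if$ and $Y_i=f_i^{-1}(T_i\setminus U_i)$. The closed sets $Y_i$ decrease and have empty intersection.

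Put $f'_0=f_0$. By Lemma~\ref{lem:soft} we can choose successive lifts $f'_{i+1}\colon Y\to T_{i+1}$ of $f'_i$ such that $f'_{i+1}=f_{i+1}$ on $Y_i$ and, for even $i$, the new coordinate $u$ of $f'_{i+1}$ equals $\iota$ on $(f'_i)^{-1}(E_i)$. The two conditions concern disjoint closed sets, since $f'_i=f_i$ on $Y_i$. Let $f'\colon Y\to X$ be the limit map.

For $w\in Y$ take the least $i$ with $w\notin Y_i$. Then $f'_i(w)=f_i(w)\in U_i$, so $f'$ is $\mathcal U$-close to $f$. For even $i$, the composition of $f'$ with a coordinate map $X\to\Rw$ agrees with $\iota$ on the preimage of the open set $p_i^{-1}(\Int E_i)$. These open sets cover $X$. Hence $f'$ is injective, and a sequence in $Y$ converges whenever its image does. So $f'$ is a closed embedding.
\end{proof}

We now study maps from $X$ into $Z$. In what follows $H^n$ denotes singular cohomology with coefficients in $G$. The \emph{class} of a map into $Z$ is the pullback of the fundamental class.

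\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item Let $f\colon E\to B$ be $L$-soft and let $\xi\in H^n(E)$. If each point of $B$ has a neighborhood over which $\xi$ vanishes, then $\xi\in f^*H^n(B)$.
\item Two maps from an open subset $W$ of $X$ into $Z$ that have the same class are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f$ is $n$-connected. By the relative Hurewicz theorem for its mapping cylinder, $H_n(B,E)=0$, and $H_{n+1}(B,E)$ is generated by pairs of maps $a\colon S^n\to E$, $b\colon D^{n+1}\to B$ with $fa=b|S^n$. So it suffices to show that $\xi$ vanishes on every such sphere $a$. Triangulate $D^{n+1}$ so finely that $b$ sends each simplex into a set over which $\xi$ vanishes. Extend $a$ to a lift of $b$ over the $n$-skeleton. The cycle $a$ is the sum of the lifted boundaries of the $(n+1)$-simplices, and $\xi$ vanishes on each of them.

(2) Homotopy classes of maps into $Z$ form a group, so it suffices to consider a map $s$ whose class is zero. The preimages of open absolute retracts in the spaces $T_i$ belong to $AE[L]$ and form a base of $X$. Hence $W$ is locally $(n-1)$-connected.

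Let $N$ be the nerve of a sufficiently fine locally finite open cover of $W$, and let $\varkappa\colon W\to N$ be a canonical map. By the usual construction over skeleta~\cite[Chapter~V]{hu}, there are a map $\lambda\colon N^{(n)}\to W$ and, for each member $U$ of the cover, a vertex $v(U)$ of $Z$ with the following property: $s^{-1}(\st v(U))$ contains both $U$ and the image under $\lambda$ of every simplex of $N^{(n)}$ that has $U$ as a vertex. Then $v$ defines a simplicial map $N\to Z$ with $v\varkappa\simeq s$ and $v|N^{(n)}\simeq s\lambda$. The class of $v$ vanishes on $N^{(n)}$, and therefore on $N$. So $v$ and $s$ are null-homotopic.
\end{proof}

\begin{lemma}\label{lem:fibers}
Let $i$ be even, let $V\subset T_i$ be open, and let $\eta\in H^n(\beta_i^{-1}(V))$. Then either each point of $V$ has a neighborhood over which $\eta$ vanishes, or there are a basic set $V_k\subset V$ and a non-zero $\sigma\in H^n(L)$ such that $\eta=(ry)^*\sigma$ over $V_k$.
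\end{lemma}

\begin{proof}
For $t\in V\setminus A_i$ let $\sigma(t)\in H^n(L)$ be the restriction of $\eta$ to $\{t\}\times\{0\}\times L$. It is constant on path components of $V\setminus A_i$.

Suppose first that all the classes $\sigma(t)$ are zero. A given point of $V$ lies in an open absolute retract $U\subset V$ such that $g_i(U\cap A_i)$ is contained in a contractible open set $N\subset L$. Let $E=\beta_i^{-1}(U)$. For $S\subset R$ let $E_S$ be the part of $E$ where $y\in S$.

The space $E_N$ is an absolute retract, as in the proof of Lemma~\ref{lem:soft}. Together with the set where $t\notin A_i$ it forms an open cover of $E_L$. By excision, and since $L$ is $(n-1)$-connected,
\[
H^n(E_L,E_N)\cong H^n\big((U\setminus A_i)\times\Rw\times(L,N)\big)\cong\prod H^n(L),
\]
with one factor for each path component of $U\setminus A_i$. The class $\eta|E_L$ comes from this group, and its components are the classes $\sigma(t)$. So $\eta|E_L=0$.

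Let $L'$ be an open neighborhood of $L$ in $R$ that strongly deformation retracts to $L$. Then $E_{L'}$ deformation retracts to $E_L$. Together with the set where $(t,u)\in O$ it forms an open cover of $E$. By excision and~\eqref{eq:RL},
\[
H^n(E,E_L)\cong H^n\big((O\cap(U\times\Rw))\times(R,L')\big)=0.
\]
Hence $\eta|E=0$, and the first alternative holds.

Suppose now that $\sigma=\sigma(t)\ne0$ for some $t$. Apply what we have proved to $\eta-(ry)^*\sigma$ over a path connected neighborhood of $t$ in $V\setminus A_i$. This gives the second alternative.
\end{proof}

The next lemma is the main step. Away from the marking steps, a map whose homotopy fiber is an absolute extensor cannot be essential.

\begin{lemma}\label{lem:main}
Let $U\subset T_i$ be an open absolute retract such that $p_i^{-1}(U)$ misses $p_j^{-1}(W_j)$ for all odd $j\ge i$. If $s\colon X\to Z$ and $F(s)\in AE[L]$, then $s$ is null-homotopic on $p_i^{-1}(U)$.
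\end{lemma}

\begin{proof}
Let $\xi$ be the class of $s$. For $j\ge i$ let $B_j$ be the set of those points of $T_j$ that lie over $U$ and have no neighborhood over which $\xi$ vanishes. Each $B_j$ is closed in an open subset of $T_j$, so it is Polish, and $\beta_j(B_{j+1})\subset B_j$. If $B_i$ is empty, the conclusion follows from Lemma~\ref{lem:descent}. Suppose that it is not.

The limit of the sets $B_j$ is empty, since $s$ is null-homotopic near each point of $X$. On the other hand, an inverse sequence of non-empty Polish spaces whose bonding maps have dense images has a non-empty limit; this is the Mittag-Leffler theorem~\cite[II \S3.5]{bourbaki}. So for some $j$ there is an open set $V\subset T_j$, lying over $U$, that meets $B_j$ and misses $\beta_j(B_{j+1})$. By Lemma~\ref{lem:descent}, the restriction of $\xi$ to $p_j^{-1}(V)$ is the pullback of a class $\eta\in H^n(\beta_j^{-1}(V))$.

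If $j$ were odd, we would have $\beta_j^{-1}(V)=V\times Z_0$. Then $\eta$ would vanish over every contractible subset of $V$, and $V$ would miss $B_j$. So $j$ is even, and the second alternative of Lemma~\ref{lem:fibers} holds. By Lemma~\ref{lem:descent}, there are a basic set $V_k$ of step $j$ and an essential based map $\sigma\colon L\to Z$ such that $s\simeq\sigma ry_j$ on $p_j^{-1}(V_k)$.

Let $X'\subset p_j^{-1}(V_k)$ be the open set of points whose coordinates $(t,u,y)\in T_{j+1}$ satisfy $(t,u)\in O_k$. Over $X'$ there is a fiber homotopy equivalence $\phi\colon F(s)\to F(\sigma ry_j)$. Let $\psi$ be a fiber homotopy inverse. Define $\hat y\colon F(\sigma ry_j)\to F(\sigma r)$ by $\hat y(x,\gamma)=(y_j(x),\gamma)$.

Take $P$, $c$, $(Y,A)$ and $a$ from Lemma~\ref{lem:trace}. Thus $c$ has a constant value $*$ over an open neighborhood $L'$ of $L$. Define $\rho\colon F(s)\to P$ to be $c\hat y\phi$ over $X'$ and $*$ elsewhere. The boundary of $O_k$ misses $O$, so $y\in L$ over this boundary. Hence the set $\{x\in X':y_j(x)\notin L'\}$ is closed in $X$. It is contained in the open set $X'$, and $\rho=*$ over its complement. So $\rho$ is continuous.

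Write $a=(a_1,a_2)$, where $a_1\colon A\to R$ and $a_2$ is the path coordinate. Fix $(t,u)\in O_k$. Since $p_{j+1}$ is $L$-soft, the map $(t,u,a_1)\colon A\to T_{j+1}$ lifts to a map $\tilde a_1\colon A\to X'$. Put $\tilde a=\psi\circ(\tilde a_1,a_2)\colon A\to F(s)$. Then
\[
\rho\tilde a=c\hat y\phi\psi\circ(\tilde a_1,a_2)\simeq c\hat y\circ(\tilde a_1,a_2)=ca.
\]
As $F(s)\in AE[L]$, the map $\tilde a$ extends over $Y$. Then $ca$ extends too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nobeling}]
By Lemma~\ref{lem:nobeling}, $X=X_C$ is an $L$-N\"obeling space. Call $x\in X$ \emph{singular} if for every neighborhood of $x$ there is a map $s\colon X\to Z$ that is essential on this neighborhood and has $F(s)\in AE[L]$. Homeomorphisms preserve singular points, so it suffices to show that $C$ is the set of singular points.

Every neighborhood of a point of $C$ contains $p_i^{-1}(W_i)$ for some odd $i$. Let $s\colon X\to Z$ be the coordinate introduced at step $i$. It is $L$-soft by Lemma~\ref{lem:soft}. Its pullback is an $L$-soft map from $F(s)$ onto the space of paths in $Z$ that end at $z_0$, which is an absolute retract. So $F(s)\in AE[L]$. For $t\in W_i$, an essential map $S^n\to\{t\}\times Z\subset T_{i+1}$ lifts to $X$. Hence $s$ is essential on $p_i^{-1}(W_i)$, and the points of $C$ are singular.

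Let $x\notin C$. The sets $p_j^{-1}(W_j)$ are empty or meet the closed set $C$, and their diameters tend to zero. So some neighborhood of $x$ meets only finitely many of them. Therefore $x$ has a neighborhood $p_i^{-1}(U)$ to which Lemma~\ref{lem:main} applies, and $x$ is not singular.
\end{proof}

Together with the classical results, the two theorems settle the uniqueness question for finite complexes with non-zero first homology.

\begin{corollary}\label{cor:dichotomy}
For a finite connected complex $L$ with $H_1(L)\ne0$ the following conditions are equivalent:
\begin{enumerate}
\item all $L$-Menger compacta are homeomorphic;
\item all $L$-N\"obeling spaces are homeomorphic;
\item $H_1(L)$ is infinite;
\item $\ed Y\le[L]$ if and only if $\dim Y\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of (1) and (2) implies (3), by Theorems~\ref{thm:menger} and~\ref{thm:nobeling}. If (3) holds, then $S^1$ is a homotopy retract of $L$, so $\ed Y\le[L]$ implies $\dim Y\le1$. The converse holds because $L$ is connected. Finally, (4) implies (1) and (2), by the characterizations of the Menger curve~\cite{bestvina} and of the N\"obeling curve~\cite{klt}.
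\end{proof}

\begin{remark*}
For finite $L$ our invariants depend on finite quotients of $\pi_1(L)$. They say nothing about finite simply connected complexes, such as the Moore spaces $S^n\cup_pe^{n+1}$ with $n\ge2$. We do not know whether uniqueness holds for these.
\end{remark*}

\end{document}
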